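# A short proof that circular-ones matrix isomorphism takes linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curtis, Lin, McConnell, Nussbaum, Soulignac, Spinrad and Szwarcfiter proved that isomorphism of circular-ones matrices can be decided in linear time. Their proof rests on the theory of PC trees. We give an elementary proof. Replace every row by the shorter of its two arcs. The overlap components of these arcs then form a canonical rooted forest, and one cyclic word describes each component. Correctness follows from three short lemmas, and the forest is found with a stack and a linked list.

## 1. Introduction

Two 0–1 matrices are *isomorphic* if they differ by permutations of rows and columns. A *circular-ones ordering* arranges the columns around a circle so that the ones of every row are consecutive. A matrix that has such an ordering is a *circular-ones matrix*. A *succinct representation* gives the number of columns and, for one such ordering, the first and last one of each row, with a flag for constant rows.

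We write $n$ for the number of rows, $m$ for the number of columns, and $\mathrm{size}(M)$ for $n+m$ plus the number of ones.

**Theorem** (Curtis et al. [7]).

1. *Given succinct representations of two circular-ones matrices, one can decide in $O(n)$ time whether they are isomorphic.*
2. *Given sparse representations of two 0–1 matrices $M,M'$, one can in $O(\mathrm{size}(M))$ time either determine that neither is a circular-ones matrix or decide whether they are isomorphic.*

In part 1 we use the usual RAM convention that input numbers have $O(\log n)$ bits, so $m\le n^{O(1)}$. This loses nothing against [7], whose algorithm builds a tree with one leaf per column and so presupposes $m=O(n)$. For arbitrary $m$, our running time is $O(n)$ plus the time to sort $O(n)$ integers from $[0,m]$.

### Previous proofs

The proof in [7] is the only proof of the linear bound that I know. It uses:

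- the Cunningham–Edmonds decomposition theorem;
- the Hsu–McConnell theory of PC trees and their relation to PQ trees;
- an $O(n)$ algorithm for constructing PQ trees;
- the Harel–Tarjan algorithm for least common ancestors.

It then develops quotient matrices for the tree nodes, analyses and encodes P nodes and C nodes separately, roots the trees at their centres, and compares them level by level.

Köbler, Kuhnert, Laubner and Verbitsky [11] canonize consecutive-ones matrices in logarithmic space, using a tree of overlap components. Köbler, Kuhnert and Verbitsky [12] extend this to circular-ones matrices. They apply Tucker's reduction [15], which complements all rows having a one in a chosen column. Since that choice is not canonical, they try every column, which does not give linear time.

### What is new

The contribution is the proof. We complement a row when *more than half its entries are ones*. This rule involves no choice, so it commutes with isomorphisms. It need not produce a consecutive-ones matrix, but it makes every two rows behave like intervals on a line, and that is enough.

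The resulting decomposition is rooted from the start and has one kind of node and one encoding rule. It can be read directly from the sorted endpoints. None of the four tools listed above is needed, nor are quotient matrices or tree centres.

Several ingredients are known. Overlap components go back to Fulkerson and Gross [8], and their nesting is used in [11]. Lemma 2 is a form of the rigidity theorems of Chen and Yesha [6] and of Köbler, Kuhnert and Verbitsky [13], proved by the same propagation idea as in [13]. The stack scan is in the style of Bader, Moret and Yan [2]. Bottom-up naming comes from [1], and is combined with least rotations in [7, 10]. Everything we need from these ideas is proved below.

The proof of the theorem quotes only radix sorting and the following standard facts, whose counterparts are also used in [7].

- **(F1)** Strings of total length $s$ over $\{0,\dots,s\}$ can be sorted in $O(s)$ time [1, Algorithm 3.2].
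- **(F2)** The lexicographically least rotation of a string can be found in linear time [3].
- **(F3)** In $O(\mathrm{size}(M))$ time one can find a circular-ones ordering of $M$ or determine that none exists [4].

Fact (F3) serves only to convert sparse input to succinct input. Part 1 does not use it.

## 2. Short arcs and their clusters

Assume both matrices are $n\times m$, since otherwise we reject. Place the columns at equal distances around a circle, in the given circular-ones order.

The *weight* $w$ of a row is its number of ones. Its *arc* is its set of ones if $w\le m/2$, and its set of zeros otherwise. The pair (arc, weight) determines the row by a rule that does not mention the column order. So an isomorphism is exactly a bijection of columns that carries one multiset of pairs (arc, weight) to the other.

Reject unless the matrices have equally many rows of weight $0$ and equally many of weight $m$. Then delete those rows. Every arc now has between $1$ and $m/2$ columns. Arcs are sets, and several rows may share one arc.

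The *ends* of an arc are its two boundary points, each midway between adjacent columns. Two arcs *overlap* if they meet and neither contains the other. Two arcs that meet cover at most $m-1$ columns, so cutting the circle at a missed column turns them into intervals on a line. This gives:

> **(O)** Two arcs overlap if and only if their four ends are distinct and alternate around the circle. If $C$ overlaps $B$, then $B\cap C$ is a proper initial or final segment of $B$. Given $B$, this segment and $|C|$ determine $C$.

A *cluster* is a connected component of the overlap relation on the arcs of one matrix. For a cluster $K$, let $U(K)$ be the union of its arcs. This is a circular interval or the whole circle. The ends of the arcs of $K$ cut $U(K)$ into intervals, the *cells* of $K$. The *height* $h(K)$ is the size of the largest arc of $K$. The *rows of $K$* are the rows whose arcs belong to $K$.

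**Lemma 1 (nesting).**

(a) *Two columns of $U(K)$ lie in the same cell if and only if they lie in the same arcs of $K$.*

(b) *Let $L\ne K$ be clusters of one matrix such that $h(L)\le h(K)$ and $U(L)$ meets $U(K)$. Then $U(L)$ lies in one cell of $K$, and $h(L)<h(K)$.*

*Proof.* (a) Columns of one cell clearly lie in the same arcs. Conversely, let $x\neq y$ lie in the same arcs of $K$. Then each arc of $K$ has both ends on one side of the chord $xy$. By (O), overlapping arcs use the same side, so all arcs of $K$ do. The other side joins $x$ to $y$ without passing an end.

(b) Let $A\in L$. It overlaps no arc of $K$. Suppose $A$ contains some $B\in K$. An arc overlapping $B$ meets $A$ and cannot contain $A$, so it too lies in $A$. By connectivity, $A$ properly contains every arc of $K$, contradicting $|A|\le h(K)$.

Hence each arc of $K$ contains $A$ or misses it, so all columns of $A$ lie in the same arcs of $K$. Since $L$ is connected, the same holds for all columns of $U(L)$. By (a), $U(L)$ lies in one cell. An arc of $K$ containing that cell properly contains every arc of $L$, so $h(L)<h(K)$. ∎

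**Lemma 2 (rigidity).** *Let $K,K'$ be clusters, and let $f:U(K)\to U(K')$ be a bijection carrying the arcs of $K$ onto the arcs of $K'$. Then some rotation or reflection $g$ of the circle satisfies $g(X)=f(X)$ for every arc and every cell $X$ of $K$.*

*Proof.* If $K$ has one arc, that arc is its only cell, and a rotation works. Otherwise take overlapping $A,B\in K$. By (O), we can choose $g$ to map $B$ onto $f(B)$ and $A\cap B$ onto $f(A)\cap f(B)$, and then $g(A)=f(A)$.

Now suppose $f$ and $g$ agree on two overlapping arcs $A,B$, and let $C\in K$ overlap $B$. The segments $A\cap B$ and $C\cap B$ lie at the same end of $B$ exactly when one contains the other. Both $f$ and $g$ preserve containments and sizes. So $f(C)$ and $g(C)$ meet $f(B)$ in the same segment, and $f(C)=g(C)$ by (O). By connectivity, $f$ and $g$ agree on all arcs of $K$.

By Lemma 1(a), a cell is the intersection of some arcs of $K$ minus the union of the others. So $f$ and $g$ agree on cells too. ∎

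## 3. The algorithm

For clusters of one matrix, say that $L$ is *below* $K$ if $U(L)\subseteq U(K)$ and $h(L)<h(K)$. This is a strict partial order, and by Lemma 1(b) incomparable clusters have disjoint unions. The maximal clusters are the *roots*. The maximal clusters below $K$ are the *children* of $K$.

The *piece* $P(K)$ is the column set $U(K)$ together with the rows of $K$ and of all clusters below it. Rows are still viewed as pairs (arc, weight), and isomorphism of pieces is defined as for matrices. By Lemma 1(b):

- The rows of $P(K)$ are those of $K$ and those of its children's pieces. The children's pieces occupy disjoint sets of columns, each inside one cell of $K$.
- The rows of the matrix are those of the roots' pieces, which also occupy disjoint sets of columns.

Clusters, heights and "below" are defined without reference to the column order, so isomorphisms preserve them.

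We give the clusters of both matrices integer *names* such that

$$\text{two clusters have the same name}\iff\text{their pieces are isomorphic.}\tag{N}$$

Suppose this has been done for all heights less than $t$, and let $h(K)=t$. Choose a direction around the circle. The *bag* of a cell $C$ of $K$ is the multiset of the following symbols, with the three kinds kept distinct:

- the size $|C|$;
- the name of each child of $K$ lying in $C$;
- the weight of each row of $K$ whose arc has $C$ as its first cell in the chosen direction.

The cyclic sequence of these bags, read in that direction, is a *word* of $K$. It is taken up to rotation even when $U(K)$ is not the whole circle. Thus $K$ has two words, one for each direction, and they may coincide.

**Lemma 3.** *Let $K,K'$ have height $t$. If $P(K)\cong P(K')$, then $K$ and $K'$ have the same two words. If they have a word in common, then $P(K)\cong P(K')$.*

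*Proof.* An isomorphism $f:P(K)\to P(K')$ maps $K$, the unique highest cluster of its piece, to $K'$. It maps the children in a cell $C$ onto the children in $f(C)$, preserving names. Take $g$ from Lemma 2. It sends the cells of $K$, read in either direction, to the cells of $K'$, read in the image direction. It also sends the first cell of each arc $A$ to the first cell of $g(A)=f(A)$. So $C$ and $g(C)=f(C)$ have equal bags, and the words agree.

Conversely, a common word lists the cells as $C_1,\dots,C_k$ and $C'_1,\dots,C'_k$, with equal bags for $C_i$ and $C'_i$. Map the pieces of the children in $C_i$ isomorphically onto those of equally named children in $C'_i$. Since $|C_i|=|C'_i|$, this extends to a bijection $C_i\to C'_i$.

It remains to check the rows of $K$. The arc of a row of weight $w$ starting at $C_i$ is $C_i\cup C_{i+1}\cup\cdots$, with indices modulo $k$, continued until it has $\min(w,m-w)$ columns. The same rule holds in $K'$. So these rows are carried onto the rows of $K'$. ∎

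> **Algorithm.** Go through the occurring heights in increasing order, treating both matrices together. Give fresh names to the clusters of the current height, with equal names exactly for those that have the same two words. Accept if and only if the two matrices have the same multiset of root names.

Isomorphic pieces have equal heights, so Lemma 3 gives (N) by induction. An isomorphism of the matrices matches the roots' pieces, so the algorithm accepts isomorphic matrices. Conversely, if it accepts, take isomorphisms between the pieces of equally named roots and match the remaining columns arbitrarily. This is an isomorphism of the matrices.

## 4. Running time

A constant number of radix sorts, each on $O(n)$ integers from $[0,m]$ or pairs of them, will identify equal arcs, order the ends, order the clusters by height, and rank the cell sizes and weights. These sorts take $O(n)$ time when $m\le n^{O(1)}$, and $O(n+m)$ time for every $m$. We show that everything else takes $O(n)$ time.

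**Finding the clusters.** Number the boundary points $0,\dots,m-1$. Write the ends of each arc as $l<r$, regardless of which way the arc runs between them. By (O), two arcs overlap exactly when their ends satisfy $l<l'<r<r'$ or $l'<l<r'<r$.

Scan the ends in increasing order, *opening* each arc at $l$ and *closing* it at $r$. At a shared point, do the closings first, latest opened first. Then do the openings, largest $r$ first. With this order, when an arc $A$ with ends $l<r$ closes, the arcs opened after $A$ and still open are exactly those with $l<l'<r<r'$.

Keep a stack of groups of arcs:

- When $A$ opens, push the group $\{A\}$.
- When $A$ closes, merge the top two groups for as long as the earliest member of the top group was opened after $A$. Then, if the top group has no open arc, pop it and output it.

After each step, every group on the stack contains an open arc, and members of higher groups were opened after members of lower groups. So every group merged into the group of $A$ contains an arc overlapping $A$. Conversely, two overlapping arcs are in one group as soon as the first of them closes. Hence the output groups are the clusters.

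Store a group as a linked list with a count of its open arcs. There are at most $n$ merges, each taking constant time.

**Finding cells and children.** Distribute the sorted ends among their clusters. For each cluster $K$, a running count of its covering arcs shows which stretches between its consecutive ends lie in $U(K)$. These are its cells.

Next, form a circular linked list of all distinct ends in the matrix, and process the clusters by increasing height. For each $K$, walk along the list through $U(K)$, cell by cell. Then replace the traversed links by a single link labelled $K$.

By Lemma 1(b), no later cluster has an end strictly inside $U(K)$, and there is no later cluster if $U(K)$ is the whole circle. So no end is removed while it is still needed. The labelled links always represent the maximal clusters processed so far. The walk for $K$ therefore finds exactly its children, each in its cell. At most $3n$ links are ever created, and each is traversed at most once.

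**Naming.** A cluster with $r$ rows and $c$ children has at most $2r$ cells, so each of its words has at most $3r+c$ symbols. All words together thus have $O(n)$ symbols. Before naming begins, replace cell sizes and weights by their ranks, taken over both matrices. Every symbol is then an index into one table of size $O(n)$.

Suppose the words of the current height have $s$ symbols in total.

1. Using the table, renumber their distinct symbols $1,2,\dots$ in order of first appearance. Then clear the entries used.
2. Sort all their bags with one bucket sort of the $s$ occurrences. Write each word as a string, with a separator $0$ before each bag.
3. By (F2), find for each cluster the least string among all rotations of its two strings.
4. By (F1), sort these least strings, and give equal strings the same fresh name.

Clusters with the same two words get the same least string. Clusters with the same least string share a word, and hence both words by Lemma 3. So the names are as required. The four steps take $O(s)$ time, which sums to $O(n)$ over all heights. This proves part 1.

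For part 2, reject unless the matrices have the same dimensions and the same number of ones. This takes $O(\mathrm{size}(M))$ time if we stop reading $M'$ once it proves larger. Apply (F3) to both matrices. If neither has a circular-ones ordering, report this. If exactly one does, they are not isomorphic. Otherwise read off succinct representations and run the algorithm in $O(n+m)$ time. This completes the proof of the theorem. ∎

## 5. The graph classes

For completeness we also derive the graph results of [7]. We use the same reductions, with a shorter way of finding the maximal cliques of a Helly model.

A *circular-arc model* represents a graph as the intersection graph of arcs of a circle, now of any length. It is given by the cyclic list of its distinct endpoints. It is *proper* if no arc contains another, and *Helly* if every family of pairwise intersecting arcs has a common point. A graph is *convex-round* if its adjacency matrix is a circular-ones matrix. It is a *Γ circular-arc graph* if this holds for its augmented adjacency matrix, which has ones on the diagonal.

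**Corollary** ([7]). *Isomorphism of Γ circular-arc, convex-round, proper circular-arc and Helly circular-arc graphs with $n$ vertices and $e$ edges can be decided in $O(n+e)$ time. For the last two classes, $O(n)$ time suffices if circular-arc models are given.*

*Proof.* **Γ circular-arc and convex-round graphs.** Chen [5] proved that two Γ circular-arc graphs are isomorphic exactly when their augmented adjacency matrices are. Taking complements gives the same statement for convex-round graphs and their adjacency matrices. Apply part 2 of the theorem.

**Proper circular-arc graphs.** These are Γ circular-arc graphs [15], which gives the bound $O(n+e)$. A given model can be converted to a proper one, if one exists, in $O(n)$ time [14]. In a proper model, starting points and finishing points occur in the same cyclic order. Suppose $a$ other arcs start inside $v$ and $b$ other arcs finish inside $v$. Then the closed neighbourhood of $v$ consists of $v$, the next $a$ arcs and the previous $b$ arcs in that order. Prefix sums therefore give a succinct augmented adjacency matrix, and part 1 applies.

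**Helly circular-arc graphs.** A Helly model can be found, if one exists, in $O(n+e)$ time from the graph and in $O(n)$ time from any circular-arc model [9]. Two vertices are adjacent exactly when they share a maximal clique. So two graphs are isomorphic exactly when their vertex-versus-maximal-clique matrices are, and it suffices to find these matrices in succinct form.

Put a point between every two consecutive endpoints, and number the points $1,\dots,k$ around the circle. Let $S(p)$ be the set of arcs containing $p$. Each $S(p)$ is a clique, and by the Helly property every maximal clique is some $S(p)$.

Delete every $p$ such that $S(p)\subseteq S(q)$ for some $q>p$. Then repeat on the survivors with the order reversed. Every deleted set lies in a surviving set, and no surviving set lies in another. So the survivors represent the maximal cliques once each, in a circular-ones order, and prefix sums give the succinct matrix.

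It remains to do one deletion pass in $O(n)$ time. On the current points $1,\dots,k$, each arc is either an interval or the complement of an interval, which we call its *hole*. Let $R(p)$ be the least right end of an arc of the first kind containing $p$, or $k$ if there is none. Let $L(q)$ be the greatest left end of a hole containing $q$, or $1$ if there is none. For $p<q$,
$$S(p)\subseteq S(q)\iff q\le R(p)\ \text{ and }\ L(q)\le p.$$
Thus $p$ is deleted exactly when some interval $[L(q),q-1]$ contains $p$ and has right end less than $R(p)$.

Computing $R$, computing $L$, and making this last test are, up to reflection, the same task. Given $O(n)$ intervals, we must find for each point the least right end of an interval containing it. To do this, for $r=1,\dots,k$, push $r$ on a stack, and then for each interval $[l,r]$ pop all points $\ge l$ and give them the answer $r$. Points never popped lie in no interval. This takes $O(n)$ time. ∎
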